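\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ad}{ad}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}

\begin{document}

\title[Rigidity for $F_4(p)$ without characters]
{Rational Rigidity for $F_4(p)$ without Characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Guralnick, L\"ubeck and Yu that
$F_4(p)$ has a rationally rigid triple for every prime $p>3$. The triple is
located in the big Bruhat cell, where its uniqueness follows from a dimension
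count. The proof uses no character theory, no computer calculation and no
classification of subgroups.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A finite group with trivial center and a rationally rigid triple of conjugacy
classes is a Galois group over $\QQ$, see~\cite{MM}. Among the exceptional
groups of Lie type, triples that work for all good primes $p$ were found for
$G_2(p)$ by Feit and Fong~\cite{FF} and Thompson~\cite{Th}, for $E_8(p)$ by
Guralnick and Malle~\cite{GM}, following work of Yun~\cite{Yun}, and for
$F_4(p)$ by Guralnick, L\"ubeck and Yu~\cite{GLY}, with classes proposed by
Yun. This note derives the last result from the basic structure theory of
algebraic groups.

Throughout, $p>3$ is a prime, $k=\overline{\FF}_p$ and $G=F_4(k)$. There are
two classes of involutions in $G$, with centralizers of type
$\mathrm{A}_1+\mathrm{C}_3$ (dimension $24$) and $\mathrm{B}_4$
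(dimension~$36$). Call the first class $C_1$. Let $C_2$ consist of the products
$sr$, with $s$ in the second class and $r$ a long root element of $C_G(s)$, and
let $C_3$ be the regular unipotent class. Put
\[ X=\{(x,y,z)\in C_1\times C_2\times C_3\mid xyz=1\}. \]
Groups act by simultaneous conjugation, and an orbit is \emph{regular} if its
stabilizers are trivial.

\begin{thm}[Guralnick--L\"ubeck--Yu]\label{thm:main}
The set $X$ is a single regular $G$-orbit. For every power $q$ of $p$, the set
$X(q)$ of its $\FF_q$-points is a single regular $F_4(q)$-orbit. For every
$(x,y,z)\in X$, the group $\langle x,y\rangle$ is conjugate to $F_4(p)$.
\end{thm}

The elements of $C_i$ have connected centralizers, so $C_i\cap F_4(p)$ is one
class of $F_4(p)$, and it is rational by the description of $C_i$. As
in~\cite{GLY}, the rigidity criterion~\cite[I, Thm.~4.8]{MM} then yields:

\begin{cor}
For all primes $p>3$, the group $F_4(p)$ is the Galois group of a regular
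extension of $\QQ(t)$, and hence of an extension of $\QQ$.
\end{cor}

The proof in~\cite{GLY}, the only earlier one we know, estimates $|X(q)|$ by
Deligne--Lusztig theory. This takes a computer calculation with about $100$
types of semisimple characters, for each of four residues of $q$ modulo $12$.
Generation is deduced there from the lists of maximal subgroups containing a
regular unipotent element in~\cite{SS} and~\cite{GM}, the second of which
depends on the classification of finite simple groups, and from a separate
study of each maximal parabolic subgroup.

We use none of these ingredients. Our main observation is that $x$ must move
the Borel subgroup containing $z$ to an opposite one. It comes from applying
the Cayley transform of $z^{-1}$ to the Lie algebra of a maximal torus. In
Section~\ref{sec:gen} we show that such a pair $x,z$ in $F_4(p)$, together
with a long root element, generates $F_4(p)$. In Section~\ref{sec:cell} we
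prove the observation, along with existence and uniqueness of the triple.
Section~\ref{sec:proof} concludes with the Lang--Steinberg theorem, as
in~\cite{GLY}.

Several parts of the argument have precedents. The class $C_2$ is known to be
spherical and to meet the big cell~\cite{CCC,Carn}, and in characteristic $0$
Costantini~\cite[4.8.3]{Co} showed that its dense Borel orbit is regular.
Steps (1)--(3) of Section~\ref{sec:cell} reprove these facts directly, using
the dimension count of~\cite{CCC}. Our handling of involutions borrows from
Springer~\cite{Sp} and Vust~\cite{Vu}. That a unipotent element has no
eigenvalue $-1$ is also exploited in~\cite{GLY}, on modules for Levi
subgroups. In Section~\ref{sec:gen}, enlarging root elements to root subgroups
is a familiar device (see~\cite{LS}), and so is the use of the unique Borel
subgroup containing a regular unipotent element (see~\cite{TZ,MT,BMR}).

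\section{A Generation Criterion}\label{sec:gen}

Fix opposite Borel subgroups $B=TU$ and $B^-=TU^-$, split over $\FF_p$. Let
$\fg,\fb,\ft,\fu$ be the Lie algebras of $G,B,T,U$. We write $gv$ for the
adjoint action and $\fg^g$ for the fixed space of $g$. The simple roots are
$\alpha_1,\dots,\alpha_4$, numbered along the diagram with $\alpha_1,\alpha_2$
long, and $\theta$ is the highest root. Root subgroups and Chevalley basis
vectors are denoted by $U_\alpha$ and $e_\alpha$. For $u\in U$ let
$u_1,\dots,u_4\in k$ be its coordinates at the simple roots. They are additive
in $u$, and
\begin{equation}\label{eq:h}\tag{$*$}
 (1-u)h\in\sum_{i=1}^4u_i\,\alpha_i(h)\,e_{\alpha_i}+[\fu,\fu]
 \qquad\text{for } h\in\ft.
\end{equation}
Here and in the next section we use the following standard facts.

\begin{itemize}
\item[(a)] An element $u\in U$ is regular if and only if all $u_i\ne0$. Then
$B$ is the only Borel subgroup containing $u$, so $C_G(u)\le B$
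\cite[5.1.3]{Ca}. Every unipotent subgroup of $G$ lies in a Borel subgroup
\cite[30.4]{Hu}.

\item[(b)] As $p>3$, the $G$-module $\fg$ is irreducible, its Killing form is
nondegenerate, and $\fg^g=\Lie C_G(g)$ for all $g\in G$ (for the last point
see~\cite[1.14]{Ca}).

\item[(c)] The longest element of the Weyl group is $-1$. It is represented by
the Chevalley involution $n_0$, and $\dim\fg^{n_0}=24$. Since
$t^{-1}n_0t=n_0t^2$ for $t\in T$, we have $n_0T\subset C_1$.

\item[(d)] The coroot $\theta^\vee$ defines a grading
$\fg=\fg_{-2}\oplus\dots\oplus\fg_2$, with dimensions $1,14,22,14,1$, and
opposite parabolic subgroups $P=QL$ and $Q^-L$, where $\Lie L=\fg_0$. The
group $P$ is the stabilizer both of $U_\theta$ and of the line $ke_\theta$.
Each $1\ne r\in U_\theta$ has centralizer $QL'$. Taking root coordinates gives
an $L$-equivariant epimorphism $Q\to\fg_1$, $a\mapsto\bar a$, with kernel
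$U_\theta$. Finally $L'=\Sp(V)$ with $\dim V=6$, and the $L'$-module $\fg_1$
is the kernel of the contraction $\bigwedge^3V\to V$ (see~\cite{ABS}).
\end{itemize}

\begin{thm}\label{thm:gen}
Suppose that $H\le F_4(p)$ contains a regular unipotent element $u\in U$, an
element $x\in n_0T$ and a long root element. Then $H=F_4(p)$.
\end{thm}

\noindent\textbf{Remark.} The statement can also be read off
from~\cite{SS,GM}. What is new is the direct proof.

\begin{proof}
Let $\mathcal R$ be the set of those $F_4(p)$-conjugates $R$ of $U_\theta$ for
which the group $R(p)$ of order $p$ lies in $H$. Long root elements have
connected centralizers, so those in $F_4(p)$ form one class of $F_4(p)$. Hence
$\mathcal R\ne\emptyset$. The members of $\mathcal R$ generate a closed
connected subgroup $M\ne1$ of $G$, normalized by $H$.

\smallskip
(1) \emph{$M$ contains a regular unipotent element $m\in U$.}
By (a), the unipotent group $R_u(M)\langle u\rangle$ lies in $U$. Conjugating
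by $x$ gives $R_u(M)\le U\cap U^-=1$. Being generated by unipotent elements,
$M$ is therefore semisimple. Its Dynkin diagram has at most $4<p$ nodes, so
the $p$-element $u$ induces an inner automorphism of $M$. Thus $u=mc$ with
$m\in M$ and $c\in C_G(M)$, and we may replace $m$ and $c$ by their unipotent
parts.

As $c$ commutes with $u$, it lies in $U$, and the commutator formula at the
root $\alpha_i+\alpha_{i+1}$ gives $c_iu_{i+1}=c_{i+1}u_i$ for $i=1,2,3$. So
either all $c_i$ vanish or none does. But $c$ is not regular, since it
centralizes the nonsolvable group $M$. Hence all $c_i=0$, and $m=uc^{-1}$ is
regular.

\smallskip
(2) \emph{$M=G$.}
Put $\fm=\Lie M$ and choose a Borel subgroup $B_M$ of $M$ containing $m$. Then
$B_M\le B$ by (a). The group $B_M\cap xB_Mx$ contains a maximal torus of $M$,
which lies in $B\cap B^-=T$. Let $\lambda$ be a cocharacter of this torus that
is positive on the roots of $B_M$. Then $\lambda(t)m\lambda(t)^{-1}\to1$ as
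$t\to0$, so $\langle\alpha_i,\lambda\rangle>0$ for all $i$.

The $G$-conjugates of the line $ke_\theta$ that lie in $\fm$ form a nonempty
projective variety, so $B_M$ fixes one of them. Its stabilizer is a conjugate
of $P$ that contains $m$, hence contains $B$, hence equals $P$. Thus
$e_\theta\in\fm$.

Whenever $\fm$ contains $e_\alpha$, it contains $e_{-\alpha}$ (apply $x$) and
so $\alpha^\vee=[e_\alpha,e_{-\alpha}]$. The fundamental coweights, viewed in
$\ft$, satisfy
\[ \omega_1=\theta^\vee,\quad \omega_2=2\omega_1-\alpha_1^\vee,\quad
 \omega_3=2\omega_2-\omega_1-\alpha_2^\vee,\quad
 \omega_4=2\omega_3-2\omega_2-\alpha_3^\vee. \]
Suppose that $e_{\alpha_j}\in\fm$ for all $j<i$. Then $\fm$ contains
$\omega_i$, and so $(1-u)\omega_i$. This vector is a combination of the
$e_\gamma$ with $\gamma\ge\alpha_i$, and $e_{\alpha_i}$ occurs in it
by~\eqref{eq:h}. So its component of lowest $\lambda$-weight is a nonzero
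multiple of $e_{\alpha_i}$. As $\fm$ is $\lambda$-stable,
$e_{\alpha_i}\in\fm$. By induction $\fm$ contains all $e_{\pm\alpha_i}$, and
$\fm=\fg$.

\smallskip
(3) \emph{Let $E=\bigcup_{R\in\mathcal R}\Lie R$. For every linear form
$\phi\ne0$ on $\fg$, the set $E_\phi=\{f\in E\mid\phi(f)\ne0\}$ spans $\fg$.}
Let $f\in E_\phi$ and $R\in\mathcal R$. The group $R$ acts on $\fg$ by
operators $r(t)=1+t\ad e+\frac12t^2(\ad e)^2$, where $r(t)\in H$ for
$t\in\FF_p$. The polynomial $\phi(r(t)f)$ is nonzero of degree at most~$2$. So
$r(t)f\in E_\phi$ for at least $p-2\ge3$ values of $t$. By interpolation,
$r(t)f$ lies in the span of $E_\phi$ for all $t\in k$. This span is thus
stable under $M=G$, and equals $\fg$ unless $E_\phi$ is empty. Some $E_\phi$
is nonempty, so $E$ spans $\fg$, and therefore no $E_\phi$ is empty.

\smallskip
(4) \emph{$H=F_4(p)$.}
We no longer need $u$ and $x$, so we may conjugate $H$ in $F_4(p)$ and assume
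$U_\theta\in\mathcal R$. Let $\phi$ be the coefficient of $e_{-\theta}$, a
$U$-invariant linear form. By the Bruhat decomposition, each conjugate of
$ke_\theta$ is $U$-conjugate to some $ke_\gamma$. If $\phi$ does not vanish on
it, then $\gamma=-\theta$, and the line is spanned by $ae_{-\theta}$ for a
unique $a\in Q$. If the line is defined over $\FF_p$, so is $a$. Thus (3) says
that $\fg$ is spanned by the vectors $ae_{-\theta}$ with $a$ in
\[ A=\{a\in Q(p)\mid aU_{-\theta}a^{-1}\in\mathcal R\}. \]
After a further conjugation by an element of $Q(p)$, we may assume $1\in A$.
The component of $ae_{-\theta}$ in $\fg_{-1}$ is $[\bar a,e_{-\theta}]$. So
the $\bar a$ with $a\in A$ span $\fg_1$, and hence generate the additive group
$\fg_1(\FF_p)$.

For $a\in A$, the group $H$ contains
$a\langle U_\theta(p),U_{-\theta}(p)\rangle a^{-1}$. So it contains
$a\tau a^{-1}$, where $\tau=\theta^\vee(-1)$, and also $a\tau a^{-1}\tau$. The
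last element lies in $Q$ and has image $2\bar a$, because $\tau$ acts as $-1$
on $\fg_1$. It follows that $Q(p)\le H$. The reflection in $\theta$ has a
representative in $H$, so $Q^-(p)\le H$ too. The group
$\langle Q(p),Q^-(p)\rangle$ is normalized by $L(p)$. Hence it is normal in
the simple group $F_4(p)$, and $H=F_4(p)$.
\end{proof}

\section{Triples in the Big Cell}\label{sec:cell}

Let $\Omega=Un_0TU$ be the big Bruhat cell, an open subset of $G$. The triples
in $X$ whose last entry lies in $U$ are the $(x,xu,u^{-1})$ with $(x,u)$ in
\[ Y=\{(x,u)\in C_1\times U\mid xu\in C_2,\ u\text{ regular}\}. \]
We compare this set with
\[ Y'=\{(x,u)\in C_1\times U\mid xu\in C_2,\ x\in\Omega\}. \]

\begin{thm}\label{thm:cell}
We have $Y=Y'$, and this set is a single regular $B$-orbit.
\end{thm}

\begin{proof}
(1) \emph{We have $\dim C_2=28$, and some $y\in C_2$ satisfies $C_B(y)=1$ and
$\fb\cap\fg^y=0$.}
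In the notation of (d), write $V=V_1\perp V_2\perp V_3$, where $V_i$ has a
symplectic basis $\xi_i,\eta_i$, and put $V'=V_2\oplus V_3$. Let $s\in L'$ act
as $1$ on $V_1$ and as $-1$ on $V'$. Its centralizer in $L'$ is
$K=\Sp(V_1)\times\Sp(V')$. Its $(-1)$-eigenspace on $\bigwedge^3V$ is
$V'\oplus\bigwedge^3V'\cong V'\oplus V'$, so
\[ \fg_1=\fg_1^s\oplus V' \]
as a $K$-module. Thus $\fg^s$ has codimension $4+8+4=16$, and $C_G(s)$ has
type $\mathrm B_4$. For $1\ne r\in U_\theta$ we get $y=sr\in C_2$. Its
centralizer $C_G(y)=C_Q(s)K$ has dimension $11+13=24$, so $\dim C_2=28$.

Let $B_L$ be the Borel subgroup of $L$ given by the isotropic flag
\[ W_1=k(\xi_1+\xi_2),\qquad W_2=W_1+k(\eta_1-\eta_2),\qquad W_3=W_2+k\xi_3. \]
Choose $a\in Q$ with $\bar a=\eta_2+\eta_3\in V'\subset\fg_1$. As all Borel
subgroups are conjugate, it suffices to prove the claim with
$B'=aQ^-B_La^{-1}$ in place of $B$.

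An element of $C_G(y)\cap B'$ lies in $P\cap B'=aB_La^{-1}$, so it has the
form $aga^{-1}=(aga^{-1}g^{-1})g$ with $g\in B_L$. Comparing with $C_Q(s)K$,
we find that $g\in K$ and $\bar a-g\bar a\in\fg_1^s\cap V'=0$. Now $g$
preserves $k\xi_2$ and $V_2$, the projections of $W_1$ and $W_2$ to $V'$. So
it also preserves $V_3$ and $W_3\cap V_3=k\xi_3$. As it fixes $\bar a$, it
fixes $\eta_2$ and $\eta_3$, and therefore $\xi_2$ and $\xi_3$. It is then
trivial on $V_1$ as well, because $W_2$ is the graph of an isomorphism
$V_1\to V_2$. Hence $C_G(y)\cap B'=1$. This paragraph applies without change
to points over $k[\varepsilon]/(\varepsilon^2)$, and by (b) it then gives
$\fg^y\cap\Lie B'=0$.

\smallskip
(2) \emph{Any such $y$ lies in $\Omega$.}
Counting dimensions, $\fg=\fb\oplus\fg^y$. Taking orthogonal complements for
the Killing form gives $\fu\cap(1-y)\fg=0$. If $v$ and $yv$ both lie in $\fu$,
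then $(1-y)v=0$, so $v\in\fb\cap\fg^y=0$. Thus $\fu\cap y\fu=0$, which means
that $y\in\Omega$.

\smallskip
(3) \emph{$Y'$ is a single regular $B$-orbit.}
Each element of $\Omega$ is uniquely of the form $bnb'$ with $b,b'\in U$ and
$n\in n_0T$. As $n^2=1$, it is an involution exactly when $b'=b^{-1}$. So each
element of $\Omega$ is uniquely a product $xu$ with $x\in C_1\cap\Omega$ and
$u\in U$. Hence multiplication is a $B$-equivariant bijection
$Y'\to C_2\cap\Omega$, and $C_B(xu)\le C_B(x)$.

The group $C_B(x)$ is conjugate to $C_B(n_0)$. The latter lies in
$B\cap B^-=T$, so it is the finite group $\{t\in T\mid t^2=1\}$. Thus every
$B$-orbit in $\Omega$ has dimension $\dim B=28$. The irreducible
$28$-dimensional variety $C_2$ contains at most one such orbit, and by (1) and
(2) it contains a regular one.

\smallskip
(4) \emph{$Y'\subseteq Y$.}
Let $(x,u)\in Y'$. We may assume $x=n_0$. Suppose that $u_i=0$. Then $u$ lies
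in the unipotent radical of the parabolic subgroup
$\langle B,U_{-\alpha_i}\rangle$, so its conjugates under
$J=\langle U_{\alpha_i},U_{-\alpha_i}\rangle\cong\SL_2(k)$ stay in $U$. Now
$x$ acts on $J$ as conjugation by an antidiagonal matrix, so it centralizes a
maximal torus $S$ of $J$. Thus $(x,tut^{-1})\in Y'$ for all $t\in S$.

By (3), the pairs in $Y'$ with first entry $x$ form an orbit of the finite
group $C_B(x)$. As $S$ is connected, it centralizes $u$. But then the central
involution of $J$, which lies in $S\cap B$, fixes $(x,u)$. This
contradicts~(3).

\smallskip
(5) \emph{Every pair in $Y$ is $B$-conjugate to a pair $(x,u)$ in which $x$
represents the longest element $w_I$ of the Weyl group of some set $I$ of
simple roots, and $w_I\alpha=-\alpha$ for $\alpha\in I$.}
Let $(x,u)\in Y$ and $y=xu$. The semisimple element $x$ normalizes
$B\cap xBx$, so it normalizes a maximal torus of this group~\cite[7.5]{St}.
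That torus is maximal in $B$, and after conjugating we may assume it is $T$.
Let $w$ be the image of $x$ in the Weyl group, and let $I$ be the set of
simple roots $\alpha$ with $w\alpha<0$.

Let $\fg^-$ be the $(-1)$-eigenspace of $x$. The unipotent element $u=xy$ acts
as $-1$ on $\fg^y\cap\fg^-$, so this intersection is zero. The two spaces have
dimensions $24$ and $28$, whence
\[ \fg=\fg^y\oplus\fg^-. \]
Given $h\in\ft$ with $wh=h$, we can therefore choose $v\in\fg^-$ with
$h+v\in\fg^y$. Then $u(h+v)=x(h+v)=h-v$, that is,
\[ v=(1+u)^{-1}(1-u)h. \]
Since $u$ acts trivially on $\fu/[\fu,\fu]$, it follows from~\eqref{eq:h} that
$v\in\fu$ and that $e_{\alpha_i}$ has coefficient $\frac12u_i\alpha_i(h)$ in
$v$. But $xv=-v$ also lies in $\fu$, so this coefficient is zero for
$\alpha_i\in I$. As $u$ is regular, $\alpha(h)=0$ for all $\alpha\in I$.

Let $\alpha\in I$. Taking $h=h'+wh'$ with $h'\in\ft$ arbitrary, we see that
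$\alpha+w\alpha$ is divisible by $p$ in the root lattice. Its length is at
most $2\sqrt2<p$ times that of a short root, so $w\alpha=-\alpha$. Hence
$ww_I$ maps $I$ to positive roots. If $\beta\notin I$ is simple, then $w\beta$
is positive and outside the span of $I$, and $ww_I\beta$ is congruent to it
modulo that span. So $ww_I\beta>0$ as well, and $w=w_I$.

\smallskip
(6) \emph{$Y\subseteq Y'$.}
Take $(x,u)$ and $I$ as in (5). We must show that $I$ contains every simple
root. Let $L_I$ be the standard Levi subgroup given by $I$, and let $u_I$ be
the projection of $u$ to $U\cap L_I$. By (a) it suffices to show that $u_I$ is
regular in $G$. We have $x\in L_I$, so $xu_I$ is a limit of conjugates of $xu$
under the center of $L_I$. It therefore lies in the closure of $C_2$.

Let $\nu$ be the sum of the positive coroots of $L_I$. Let $P_\nu$ be the
parabolic subgroup of $G$ whose Lie algebra $\fp$ is the sum of the
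nonnegative weight spaces of $\nu$. Then $u_I\in R_u(P_\nu)$. Since
$w_I\nu=-\nu$, we have $\fg=\fp+x\fp$, so $(1-x)\fp=(1-x)\fg$ has dimension
$28$. This is the rank of the differential of the orbit map $P_\nu\to C_1$,
$g\mapsto gxg^{-1}$. Thus the $P_\nu$-orbit of $x$ is dense in $C_1$.

Conjugate $x$, $u_I$ and $P_\nu$ simultaneously so that the parabolic subgroup
contains $B$. Then conjugate by an element of this parabolic subgroup to move
the involution into the nonempty open set $C_1\cap\Omega$. We obtain a
$G$-conjugate $(x',u')$ of $(x,u_I)$ with $x'\in\Omega$ and $u'\in U$. As
$x'u'\in\Omega$, its class has dimension at least $28$ by the proof of (3).
This class lies in the closure of $C_2$, so it is $C_2$. Hence
$(x',u')\in Y'$. By (4), $u'$ is regular, and so is $u_I$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Each triple in $X$ is conjugate to some $(x,xu,u^{-1})$ with $(x,u)\in Y$, and
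the stabilizer of the latter lies in $C_G(u)\le B$. So Theorem~\ref{thm:cell}
shows that $X$ is a single regular $G$-orbit.

The Frobenius map over $\FF_p$ preserves the classes $C_i$, and hence $Y$.
Since $Y$ is an orbit of the connected group $B$, the Lang--Steinberg theorem
provides a pair $(x,u)\in Y$ with $x,u\in F_4(p)$. In particular
$X(q)\ne\emptyset$ for all $q$. The element of $G$ carrying one point of
$X(q)$ to another is unique, so it lies in $F_4(q)$. Thus $X(q)$ is a single
regular $F_4(q)$-orbit.

By Theorem~\ref{thm:cell} we have $x\in\Omega$, so $x=bnb^{-1}$ with unique
$b\in U$ and $n\in n_0T$. Uniqueness gives $b\in U(p)$, and we may assume
$x=n$. Put $y=xu$. The subgroup $\langle x,y\rangle$ of $F_4(p)$ contains $x$,
$u$ and the long root element $y^2$. By Theorem~\ref{thm:gen} it equals
$F_4(p)$. Every other triple in $X$ is conjugate to this one, and so generates
a conjugate of $F_4(p)$. \qed

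\end{document}
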